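# Nearly equal distances in $\mathbb R^d$: the case of many intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge1$ and $k\ge k_0(d)$. Let $Q(k,d)$ be the largest product $(k_1+1)\cdots(k_d+1)$ of positive integers with $k_1+\dots+k_d=k$. We prove that the largest nearly $k$-distance set in $\mathbb R^d$ has exactly $Q(k,d)$ points. This confirms a conjecture of Frankl and Kupavskii in every fixed dimension. For these $k$ we also solve the problem of Erdős, Makai and Pach exactly. Among $n\ge n_{d,k}$ points of $\mathbb R^{d+1}$ with mutual distances at least $1$, the maximum number of pairs with distance in a union of $k$ unit intervals is the number of edges of the balanced complete $Q(k,d)$-partite graph on $n$ vertices. This maximum can be approached only if the intervals lie along $d$ arithmetic progressions of widely different scales.

## 1. Introduction

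A finite set in a Euclidean space is *separated* if all its distances are at least $1$. We write $T(n,r)$ for the number of edges of the complete $r$-partite graph on $n$ vertices with classes as equal as possible. Thus $T(n,r)=(n^2/2)(1-1/r)-O_r(1)$. We put
$$
Q(k,d):=\max\Big\{\prod_{i=1}^d(k_i+1)\ \Big|\ k_i\in\mathbb Z_{\ge0},\ \sum_{i=1}^d k_i=k\Big\}=\prod_{i=0}^{d-1}\Big\lfloor\frac{k+d+i}{d}\Big\rfloor .
$$
The maximum is attained exactly when the $k_i$ differ by at most $1$. We then call $(k_1,\dots,k_d)$ *balanced*.

In 1946 Erdős [E1] asked how often one distance can occur among $n$ points, and how few distinct distances they can have. The first question is open even in the plane, where his conjectured answer was recently refuted, cf. [A+]. The second asks for the largest size $m_k(d)$ of a set in $\mathbb R^d$ with at most $k$ distances. One has $\binom{d+1}{k}\le m_k(d)\le\binom{d+k}{k}$, cf. [BBS], [Bl]. For fixed $d\ge2$, the number $m_k(d)$ is of much smaller order than $k^d$, cf. [SV], [GK].

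Later Erdős proposed to count distances that are only nearly equal. The general problem is the following.

*At most how many pairs of a separated $n$-point set in $\mathbb R^{d+1}$ can have their distance in a union of $k$ unit intervals, if $n$ is large?*

For $k=1$ the answer is $T(n,d+1)$, by Erdős, Makai, Pach and Spencer [EMPS]. For the plane, Erdős, Makai and Pach [EMP1] obtained $T(n,k+1)+o(n^2)$. For $k=2$ they obtained $T(n,m_2(d))$ in [EMP2], with an error $o(n^2)$ if $d=3,4$. The same paper gives a construction with $T(n,Q(k,d))$ pairs, based on a product of $d$ arithmetic progressions.

The strongest results so far are those of Frankl and Kupavskii [FK]. They call a separated set an *$\varepsilon$-nearly $k$-distance set* if $k$ intervals of length $\varepsilon$ cover its distances, and they introduce three quantities.

- $M_k(d)$ is the largest $M$ such that, for every $\varepsilon>0$, there is such a set of size $M$ in $\mathbb R^d$.
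- $N_k(d+1)$ is defined in the same way for *flat* sets in $\mathbb R^{d+1}$. Here, through each point $p$ of the set, some hyperplane must make an angle at most $\varepsilon$ with all segments from $p$ to the other points.
- $M'_k(d)$ is the maximum of $\prod_i m_{k_i}(d_i)$ subject to $\sum k_i=k$ and $\sum d_i=d$.

Product constructions give
$$
Q(k,d)\le M'_k(d)\le M_k(d)\le N_k(d+1).\tag{1}
$$
By [FK], the answer to the general problem is $T(n,N_k(d+1))+o(n^2)$. If $k\le3$, or if $d$ is large in terms of $k$, then $N_k(d+1)=m_k(d)$ and the answer is exactly $T(n,m_k(d))$. For fixed $d$ and large $k$, only the order of magnitude $\Theta(k^d)$ of $M_k(d)$ and $N_k(d+1)$ was found. Frankl and Kupavskii made two conjectures:

**(A)** $M_k(d)=(k/d)^d+o(k^d)$ for fixed $d$.

**(B)** $N_k(d+1)=M_k(d)=M'_k(d)$ for all but finitely many pairs $(k,d)$.

In [EMP3], Erdős, Makai and Pach turned to the inverse problem: what do many nearly equal distances force on the positions of the intervals? Their Problem 3, recorded as the original question of Erdős, concerns the planar maximum when the intervals are not close to $t,2t,\dots,kt$.

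We prove (A), and we prove (B) in each fixed dimension. For large $k$ this leads to the exact answer to the general problem, and to an inverse theorem.

The difficulty is that the distances may have many orders of magnitude, while bounds on $m_k(d)$ control only one of them at a time. Like [EMP2] and [FK], we split a set into clusters according to scale and use near-orthogonality. We then measure the extent of a cluster in a given direction by the longest chain in a partial order. This gives a sharp recursion when the clusters lie along a line. The main work is to show that otherwise almost all points lie in a single cluster.

## 2. The theorems and some problems

**Theorem 1.** *For every $d\ge1$ there is a $k_0(d)$, with $k_0(1)=2$, such that for all $k\ge k_0(d)$*
$$
N_k(d+1)=M_k(d)=M'_k(d)=Q(k,d).
$$

For a separated set $P$ and numbers $t_1,\dots,t_k,w\ge1$, let $G$ be the graph on $P$ whose edges are the pairs with distance in $\bigcup_{\ell=1}^k[t_\ell,t_\ell+w]$.

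**Theorem 2.** *Let $d\ge1$ and $k\ge k_0(d)$. There are $c_{d,k},n_{d,k}>0$ with the following property. Let $P\subset\mathbb R^{d+1}$ be a separated set of $n\ge n_{d,k}$ points, and let $1\le w\le c_{d,k}n^{1/(d+1)}$. Then, for any $t_1,\dots,t_k$, the graph $G$ has at most*
$$
T\big(n,Q(k,d)\big)
$$
*edges. This value is attained for every $n$, already with $w=1$.*

**Theorem 3.** *Let $d\ge1$, $k\ge k_0(d)$ and $\delta>0$. There is a $C_{d,k,\delta}$ with the following property. Let $P\subset\mathbb R^{d+1}$ be a separated set of $n$ points, let $w\ge1$, and suppose that $G$ has more than*
$$
T\big(n,Q(k,d)-1\big)+C_{d,k,\delta}\,w^{d+1}n
$$
*edges. Then, for some balanced $(k_1,\dots,k_d)$ with sum $k$, the numbers $t_1,\dots,t_k$ can be relabelled as $t_{i,j}$, $1\le i\le d$, $1\le j\le k_i$, so that*
$$
|t_{i,j}/t_{i,1}-j|\le\delta\ \text{ for all }i,j,\qquad t_{i+1,1}\le\delta\,t_{i,1}\ \text{ for }i<d.
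$$

**Remark 1.** In $\mathbb R^3$ the maximum is $T\big(n,\lfloor(k+2)^2/4\rfloor\big)$ for all large $k$. As far as we know, even its leading term had been determined only for $k\le3$. In the plane, Theorem 2 removes the error term of [EMP1] for every $k\ge2$.

**Remark 2.** Take $d=w=1$ and $t_1<\dots<t_k$ in Theorem 3. Unless $|t_\ell/t_1-\ell|\le\delta$ for all $\ell$, there are at most $(n^2/2)(1-1/k)+O_{k,\delta}(n)$ pairs. This is the bound conjectured in [EMP3], Problem 3, apart from the coefficient of $n$. The example given there shows that a linear term is needed.

**Remark 3.** Together with [FK], Theorem 1 shows that (B) has only finitely many exceptions for each fixed $d$ and for each fixed $k$. We do not prove (B) when both parameters grow, and there is some reason to doubt it there.

Let $4\le k\le d/2$. Consider the points $\lambda e_i+\sum_{a\in A}e_a$ of $\mathbb R^{d+1}$, where $i\notin A$ and $|A|=k-3$. They lie in a hyperplane. Pairs with the same $i$ have $k-3$ distances. The other distances are $\sqrt2\lambda-s/\sqrt2+o(1)$ as $\lambda\to\infty$, with $s\in\{0,1,2\}$. Hence $M_k(d)\ge(d+1)\binom d{k-3}$. This exceeds the standard lower bound $\binom{d+1}k$ for $m_k(d)$ by a factor of order $k^3/d^2$, which is large for $k\gg d^{2/3}$.

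**Problem 1.** Can one take $k_0(d)=O(d)$? For $1\le k\le d/2$ we have $m_k(d)>2^k=Q(k,d)$, so no smaller order is possible.

**Problem 2.** Is $N_k(3)=Q(k,2)$ for every $k\ge4$? This fails for $k\le3$.

## 3. The proofs of the theorems

We use the following two results.

**(I)** ([CEGSW]) *Any $N$ points and $N$ circles in the plane have $O(N^{7/5})$ incidences.*

**(II)** ([E2], in the form given in [BN]) *Let $s\ge2$ and $n>s^8$. A graph with $n$ vertices and more than $T(n,s)$ edges has an edge that lies in more than $n^{s-1}/s^{s+5}$ cliques of order $s+1$.*

In **1**–**8**, the letters $c,C$ denote positive constants depending only on $d$. The symbol $o(k^d)$ refers to $k\to\infty$ with $d$ fixed, and is uniform over all configurations under consideration.

**1. Configurations.** A *configuration* is a finite non-empty set $S$, with a colouring of its pairs and a sequence of maps $x\mapsto x^\nu$ into a fixed Euclidean space, such that the following hold as $\nu\to\infty$.

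- (i) $|x^\nu-y^\nu|\ge1$ for $x\ne y$.
- (ii) If two pairs have the same colour, then the difference of their distances tends to $0$.
- (iii) For $x\ne y$, the unit vector in the direction of $y^\nu-x^\nu$ has a limit $u(x,y)$. The ratio of any two distances has a limit in $[0,\infty]$.

Given (i) and (ii), we can achieve (iii) by passing to a subsequence. Non-empty subsets of configurations are configurations.

Let $\Gamma_x(S)$ be the linear hull of $\{u(x,y)\mid y\in S\setminus\{x\}\}$. The *rank* of $S$ is $\max_x\dim\Gamma_x(S)$. Let $F_d(k)$ be the supremum of $|S|$ over configurations of rank at most $d$ with at most $k$ colours. Clearly $F_0(k)=F_d(0)=1$. Take flat $\varepsilon$-nearly $k$-distance sets with $\varepsilon\to0$, colour each pair by an interval containing its distance, and pass to a subsequence. This gives
$$
N_k(d+1)\le F_d(k).\tag{2}
$$

Let $|S|\ge2$. Choose a pair $a,b$ such that $\lim|x^\nu-y^\nu|/|a^\nu-b^\nu|\le1$ for all $x,y$, and put
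$$
\pi(x):=\lim\,(x^\nu-a^\nu)/|b^\nu-a^\nu|.
$$
We call $X:=\pi(S)$ the *skeleton* of $S$, and the sets $S_p:=\pi^{-1}(p)$, $p\in X$, its *clusters*. Let $V$ be the linear hull of $X-X$. For $x\in S_p$ and $y\in S_q$ with $p\neq q$, the vector $u(x,y)$ has the direction of $q-p$. Hence
$$
\Gamma_x(S)=V+\Gamma_x(S_p)\qquad(x\in S_p).\tag{3}
$$

By (i) and (ii), $|\pi(x)-\pi(y)|$ depends only on the colour of $\{x,y\}$. We call it the *length* of this colour. A colour is *long* if its length is positive, and *short* otherwise. For $t>0$ let $\kappa(t)$ be the number of colours of length $t$, and let $\kappa:=\sum_t\kappa(t)$. Only short colours occur inside the clusters.

A one-point configuration is a *grid* of empty type. A configuration is a *grid of type* $(k_1,\dots,k_d)$ if the following hold:

- its skeleton consists of $k_1+1$ equally spaced points on a line;
- it has exactly $k_1$ long colours;
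- each cluster is a grid of type $(k_2,\dots,k_d)$ in which all the short colours occur.

Such a grid has $\sum k_i$ colours and $\prod(k_i+1)$ points. All three theorems will follow from the next statement.

**Proposition.** *For every $d\ge1$ there is a $k_0(d)\ge2d$, with $k_0(1)=2$, such that the following holds for $k\ge k_0(d)$. A configuration of rank at most $d$ with at most $k$ colours has at most $Q(k,d)$ points. If equality holds, then it is a grid of a balanced type $(k_1,\dots,k_d)$ with sum $k$.*

**2. Heights.** For a vector $v\ne0$ write $x\prec_v y$ if $\langle u(x,y),v\rangle>0$. Equivalently, $\langle y^\nu-x^\nu,v\rangle\ge\gamma|y^\nu-x^\nu|$ for some $\gamma>0$ and all large $\nu$. By the triangle inequality, $\prec_v$ is a strict partial order.

The *height* $h_v(S)$ is the largest number of points in a chain. It does not change if $v$ is multiplied by a non-zero scalar. By Mirsky's theorem [M], $S$ can be partitioned into $h_v(S)$ antichains, which we call *$v$-slices*. Within a $v$-slice all vectors $u(x,y)$ are orthogonal to $v$.

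We shall use the identity
$$
|y-x|-|y-x'|=\Big\langle x'-x,\ \frac{2y-x-x'}{|y-x|+|y-x'|}\Big\rangle .\tag{4}
$$
If $|x'-x|=o(|y-x|)$, then the second vector on the right differs by $o(1)$ from $(y-x)/|y-x|$.

**Lemma 1.** *Let $S$ be a configuration with at most $k$ colours. In (b)–(d) let $|S|\ge2$.*

*(a) Let $v_1,\dots,v_j$ be a basis of a space $W$, and let $\dim(\Gamma_x(S)+W)\le d$ for all $x\in S$. Then $|S|\le h_{v_1}(S)\cdots h_{v_j}(S)\,F_{d-j}(k)$.*

*(b) For $v\neq0$ we have $h_v(S)\ge\sum_s\max\{h_v(S_p)\mid\langle p,v\rangle=s\}$, where $s$ runs over the values of $\langle p,v\rangle$ on $X$.*

*(c) If $p,q\in X$ and $v=q-p\neq0$, then $h_v(S_p)+h_v(S_q)-1\le\kappa(|p-q|)$.*

*(d) If $X$ lies on a line with direction $v$, then $h_v(S)=\sum_ph_v(S_p)\le\kappa+1$.*

*Proof.* (a) Take the common refinement of the $j$ partitions into slices. For each part $Y$, the space $\Gamma_x(Y)$ is orthogonal to $W$. Hence $Y$ has rank at most $d-j$.

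(b) Chains in clusters with different values of $\langle p,v\rangle$ can be concatenated.

(c) Let $x_1\prec_v\dots\prec_v x_a$ be a chain in $S_p$, and $y_1\prec_v\dots\prec_v y_b$ a chain in $S_q$. Consider the $a+b-1$ pairs
$$
x_ay_1,\ x_{a-1}y_1,\ \dots,\ x_1y_1,\ x_1y_2,\ \dots,\ x_1y_b .
$$
By (4) and (i), for large $\nu$ their distances increase at every step by at least a fixed positive amount. By (ii) their colours are distinct. All these colours have length $|p-q|$.

(d) The equality follows from (b), since a chain meets each cluster in a chain. Let $p_0,\dots,p_m$ be the points of $X$ in their order on the line, and put $h_i:=h_v(S_{p_i})$. The distances $|p_i-p_0|$ are distinct. So (c) gives $\kappa\ge\sum_{i=1}^m(h_0+h_i-1)\ge\sum_{i=0}^mh_i-1$. ∎

Now let $S$ have rank at most $d$, at most $k$ colours and at least two points. By (3), we may apply (a) to the clusters, with any $W\subset V$. Together with (c) and (d) this gives
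$$
|S_p|\le\kappa\,F_{d-1}(k-\kappa)\quad\text{for all }p\in X,\tag{5}
$$
$$
|S|\le(\kappa+1)\,F_{d-1}(k-\kappa)\quad\text{if }X\text{ is collinear}.\tag{6}
$$
Moreover, if $q_1,\dots,q_j\in X$ and the vectors $q_i-p$ are linearly independent, then
$$
|S_p|\le F_{d-j}(k)\prod_{i=1}^j\kappa(|p-q_i|).\tag{7}
$$

**3. The order of magnitude.** Let $j:=\dim V$, and fix affinely independent points $q_0,\dots,q_j\in X$. The facet hyperplanes of this simplex in $\operatorname{aff}X$ have no common point. So for each $p\in X$ we can choose a $j$-element set $J(p)\subset\{0,\dots,j\}$ such that the vectors $q_i-p$, $i\in J(p)$, form a basis of $V$. Then
$$
J(p)\text{ and the distances }|p-q_i|,\ i\in J(p),\text{ leave at most two possibilities for }p.\tag{8}
$$
Summing (7) over $p$ gives $|S|\le2(j+1)k^jF_{d-j}(k)$. Induction on $d$ yields the following bound, a version of which is in [FK].

**Lemma 2.** *$F_d(k)\le Ck^d$ for $k\ge1$.*

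**4. Small clusters.** In a large grid all clusters are small. The next lemma shows that, off a line, small clusters are negligible.

**Lemma 3.** *For $d\ge2$ and $\varepsilon>0$ there is an $\eta=\eta(d,\varepsilon)>0$ with the following property. Let $S$ have rank at most $d$, at most $k$ colours and a non-collinear skeleton. Then the clusters of size at most $\eta k^d$ contain at most $\varepsilon k^d$ points in total.*

*Proof.* Put $\omega(t):=\kappa(t)/k$, so that $\sum_t\omega(t)\le1$. For $p\in X$ let
$$
\theta(p):=\min\{\omega(|p-q|)\,\omega(|p-q'|)\mid q,q'\in X,\ \ p,q,q'\text{ not collinear}\}.
$$
Let $\Sigma$ be a two-dimensional plane or sphere, and let $0<\tau\le1$. We claim that
$$
X':=\{p\in X\cap\Sigma\mid\theta(p)\ge\tau\}\quad\text{has at most }C\tau^{-5/6}\text{ points}.\tag{9}
$$

Call $t$ *common* if $\omega(t)\ge\sqrt\tau$. There are at most $\tau^{-1/2}$ common distances. For $p\in X'$, all points of $X\setminus\{p\}$ at a non-common distance from $p$ lie on one line through $p$.

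Any line contains at most $5\tau^{-1/2}$ points of $X'$. Indeed, take $q\in X$ on the line and $q'\in X$ off it. Each point of $X'\setminus\{q\}$ on the line has a common distance from $q$ or from $q'$. A given distance from a given point occurs at most twice on the line.

Let $N:=|X'|$. We have found at least $N(N-5\tau^{-1/2})$ ordered pairs in $X'$ with a common distance. By (I), each distance occurs $O(N^{7/5})$ times in $X'$. If $\Sigma$ is a sphere, we use here stereographic projection and the fact that a circle on $\Sigma$ has only two centres on $\Sigma$. Thus $N(N-5\tau^{-1/2})\le C\tau^{-1/2}N^{7/5}$, and (9) follows.

Summing (9) over dyadic ranges of $\theta$, we get
$$
\sum_{p\in X\cap\Sigma,\ \theta(p)\le\tau}\theta(p)\le C\tau^{1/6}.\tag{10}
$$

We use the notation of **3**; now $j\ge2$. Let $I(p)\subset J(p)$ consist of $j-2$ indices for which $\omega(|p-q_i|)$ is largest. If $q,q'$ attain $\theta(p)$, then $q-p$ and $q'-p$ can be completed to a basis of $V$ by $j-2$ of the vectors $q_i-p$, $i\in J(p)$. By (7) and Lemma 2,
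$$
|S_p|\le Ck^d\,\theta(p)\prod_{i\in I(p)}\omega(|p-q_i|).\tag{11}
$$

Group the points $p$ according to $I(p)$ and the distances $|p-q_i|$, $i\in I(p)$. For $j=2$ there is one group, which lies in a plane. For $j\ge3$ each group lies on $j-2$ spheres of $\operatorname{aff}X$ with affinely independent centres, hence on a two-dimensional sphere. Apply (10) to each group, and sum over the groups using $\sum_t\omega(t)\le1$. By (11), the clusters with $\theta(p)\le\tau$ contain at most $C\tau^{1/6}k^d$ points in total.

If $\theta(p)>\tau$, then $\omega(|p-q|)>\tau$ for every $q\in X\setminus\{p\}$, because some point of $X$ is off the line $pq$. By (8) there are at most $C\tau^{-d}$ such points $p$. So the clusters in the lemma contain at most $C(\tau^{1/6}+\eta\tau^{-d})k^d$ points. Choose first $\tau$, then $\eta$. ∎

**5. Three projections.** To deal with large clusters we need a strict form of a Loomis–Whitney type inequality.

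**Lemma 4.** *There is an absolute constant $c_0\in(0,1]$ with the following property. Let $X$ be a finite non-empty set of real triples $p=(p_1,p_2,p_3)$ with $p_1+p_2+p_3=0$. Let $a_1,a_2,a_3$ be positive functions on $X$, and put*
$$
H_i:=\sum_s\max\{a_i(p)\mid p_i=s\},\qquad g(p):=\big(a_1(p)a_2(p)a_3(p)\big)^{2/3}.
$$
*Then for some $p^*\in X$*
$$
(H_1H_2H_3)^{2/3}\ge g(p^*)+(1+c_0)\sum_{p\ne p^*}g(p).
$$

*Proof.* By homogeneity let $H_i=1$. Then $\mu_i(s):=\max\{a_i(p)\mid p_i=s\}$ is a finitely supported probability distribution. We may increase $a_i(p)$ to $\mu_i(p_i)$. Now $g(p)$ is the geometric mean of the three products $\mu_i(p_i)\mu_l(p_l)$, $i<l$. Any two coordinates determine $p$, so Hölder's inequality gives
$$
\sum_{p\in X\cap(E_1\times E_2\times E_3)}g(p)\le\big(\mu_1(E_1)\mu_2(E_2)\mu_3(E_3)\big)^{2/3}\qquad(E_i\subset\mathbb R).\tag{12}
$$

First suppose that $\alpha:=\max_i(1-\mu_i(p_i^*))\le10^{-3}$ for some $p^*\in X$. Every other point differs from $p^*$ in at least two coordinates. By (12), $\sum_{p\ne p^*}g(p)\le3\alpha^{4/3}\le0.3\alpha$. On the other hand, $1-g(p^*)\ge1-(1-\alpha)^{2/3}\ge2\alpha/3$. So the assertion holds with $c_0=1$.

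Otherwise $g(p)\le0.999^{2/3}$ for all $p$. It suffices to show that $\sum_pg(p)\le1-c_0$, since then any $p^*$ will do. Fix $\eta>0$ with $0.999^{2/3}+2(2\eta)^{2/3}<1$.

Suppose that two of the $\mu_i$ have an atom of mass greater than $1-2\eta$. At most one point of $X$ has both of these coordinates. By (12), $\sum_pg(p)\le0.999^{2/3}+2(2\eta)^{2/3}$, as required.

In the remaining case two of the distributions, say $\mu_1$ and $\mu_2$, have no such atom. Then we can choose $s_1+s_2+s_3=0$, with $s_i$ outside the support of $\mu_i$, such that $\mu_i((s_i,\infty))\in[\eta,1-\eta]$ for $i=1,2$. Put $\sigma_i(s):=\operatorname{sign}(s-s_i)$. For $p\in X$ the three signs $\sigma_i(p_i)$ are not all equal. Hence
$$
\sum_{i<l}\big(\sigma_i(p_i)\sigma_l(p_l)+\tfrac13\big)=0 .
$$
For $\lambda:=\eta^2/3$, the inequality of the arithmetic and geometric means therefore gives
$$
g(p)\le\frac13\sum_{i<l}\mu_i(p_i)\mu_l(p_l)\,e^{-\lambda(\sigma_i(p_i)\sigma_l(p_l)+1/3)}.
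$$

Let $\xi_1,\xi_2,\xi_3$ be independent random signs, where $\xi_i$ is distributed as $\sigma_i$ under $\mu_i$. Then
$$
\mathbb E\Big(1+\sum_{i<l}\xi_i\xi_l\Big)=4\,\mathbb P(\xi_1=\xi_2=\xi_3)\ge4\eta^2 .
$$
Sum the bound on $g(p)$ over $p$, and use $e^{-y}\le1-y+y^2$ for $|y|\le1$. We obtain
$$
\sum_pg(p)\le\frac13\sum_{i<l}\mathbb E\,e^{-\lambda(\xi_i\xi_l+1/3)}\le1-\tfrac43\lambda\eta^2+2\lambda^2=1-\tfrac29\eta^4 .\qquad∎
$$

**6. Oblique directions.** Two vectors are *oblique* if they are neither parallel nor orthogonal. Let $d\ge2$ and $m\in\{2,3\}$. Consider pairwise non-parallel vectors $v_1,\dots,v_m$ that span a two-dimensional space $U$, with $v_1,v_2$ oblique.

Let $\mathcal C_m(d,k)$ be the class of configurations $S$, equipped with such vectors, that have at most $k$ colours and satisfy
$$
h_{v_i}(S)\le k+1\quad(1\le i\le m),\qquad\dim(\Gamma_x(S)+U)\le d\quad(x\in S).
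$$
This class is closed under taking non-empty subsets.

**Lemma 5.** *Every $S\in\mathcal C_m(d,k)$ has $o(k^d)$ points.*

*Proof.* We use induction on $d$. For each $d$ we treat $m=3$ before $m=2$.

**A.** Call a vector $v\neq0$ *new* if $v\notin U$, or if $m=2$ and $v$ is parallel to neither $v_1$ nor $v_2$. We claim the following.

(∗) *Let $B\in\mathcal C_m(d,k)$ and let $v$ be new. If $h_v(B)\le k+1$ and $\dim(\Gamma_x(B)+U+\mathbb Rv)\le d$ for all $x\in B$, then $|B|=o(k^d)$.*

If $v\in U$, then $m=2$ and $B$ belongs to $\mathcal C_3(d,k)$, which has been treated already.

Let $v\notin U$, so that $d\ge3$. We can choose $z\in\{v_1,v_2,v\}$ such that the projections of the other two vectors to $z^\perp$ are oblique. Indeed, these projections are never parallel. If they were orthogonal for all three choices, then the cosine of each of the three angles between our vectors would be the product of the other two cosines. The largest absolute value $\gamma$ of these cosines would satisfy $\gamma\le\gamma^2$. But $0<\gamma<1$.

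Partition $B$ into at most $k+1$ $z$-slices. On a slice $Y$, each of the two projected vectors defines the same order as the original one. These two vectors and $\Gamma_x(Y)$ lie in $(\Gamma_x(B)+U+\mathbb Rv)\cap z^\perp$, which has dimension at most $d-1$. Hence $Y\in\mathcal C_2(d-1,k)$, and $|Y|=o(k^{d-1})$ by induction. This proves (∗).

**B.** Put $g(S):=\big(\prod_{i=1}^mh_{v_i}(S)\big)^{2/m}$. Call $\beta>0$ *admissible* if, uniformly on $\mathcal C_m(d,k)$,
$$
|S|\le\beta\,g(S)\,k^{d-2}+o(k^d).
$$
By Lemma 1(a) and Lemma 2,
$$
|S|\le C\,h_{v_i}(S)\,h_{v_l}(S)\,k^{d-2}\qquad(i\ne l).\tag{13}
$$
So some $\beta$ is admissible. We fix one and show that $\beta/(1+c_0)$ is admissible too. Then every $\beta>0$ is admissible, and the lemma follows from $g(S)\le(k+1)^2$.

We first show that every $S\in\mathcal C_m(d,k)$ with $|S|\ge2$ has a cluster $S^*$ such that
$$
|S\setminus S^*|\le\frac{\beta}{1+c_0}\big(g(S)-g(S^*)\big)k^{d-2}+o(k^d).\tag{14}
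$$
Note that $g(S)\ge g(S^*)$ always holds. There are three cases.

*Case 1: $X$ lies on a line whose direction is new.* By Lemma 1(d), (3) and (∗), we have $|S|=o(k^d)$.

*Case 2: $X$ is not collinear, and $m=2$ or $V\not\subset U$.* For all $p\in X$, with at most one exception, some vector $q-p$ with $q\in X$ is new. This is clear if $V\not\subset U$. If $m=2$, two exceptional points would be vertices of a non-degenerate triangle whose sides have only two directions.

By Lemma 1(c), (3) and (∗), each non-exceptional cluster has $o(k^d)$ points. By Lemma 3, so does their union. Let $S^*$ be the exceptional cluster, or any cluster if there is no exception.

*Case 3: either $m=3$ and $V\subset U$, or $m=2$ and $X$ lies on a line parallel to $v_1$ or $v_2$.* If $X$ is collinear, then two of the vectors, say $v_i$ and $v_l$, are not orthogonal to its line. By Lemma 1(b),
$$
\sum_ph_{v_i}(S_p)\le h_{v_i}(S),\qquad\sum_ph_{v_l}(S_p)\le h_{v_l}(S).\tag{15}
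$$

We claim that for some cluster $S^*$
$$
g(S)\ge g(S^*)+(1+c_0)\sum_{S_p\ne S^*}g(S_p).\tag{16}
$$
For $m=2$, (15) and the Cauchy–Schwarz inequality give $g(S)\ge\big(\sum_p\sqrt{g(S_p)}\big)^2$. So (16) holds for a cluster with the largest value of $g$. For $m=3$, multiply the $v_i$ by non-zero scalars so that $v_1+v_2+v_3=0$. The map $p\mapsto(\langle p,v_i\rangle)_{i=1}^3$ is injective on $X$, since $V\subset U$. Now (16) follows from Lemma 1(b) and Lemma 4, with $a_i(p)=h_{v_i}(S_p)$.

For every $\varepsilon>0$ there is an $\eta=\eta(d,\varepsilon)>0$ such that the clusters of size at most $\eta k^d$ contain at most $\varepsilon k^d$ points in total. For non-collinear $X$ this is Lemma 3. For collinear $X$, (13), (15) and the Cauchy–Schwarz inequality give $\sum_p\sqrt{|S_p|}\le Ck^{d/2}$, so these clusters contain at most $C\sqrt\eta\,k^d$ points.

By Lemma 2 there are at most $C/\eta$ other clusters. Apply the admissibility of $\beta$ to each of them. This gives
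$$
|S\setminus S^*|\le\varepsilon k^d+\beta k^{d-2}\sum_{S_p\ne S^*}g(S_p)+(C/\eta)\,o(k^d).
$$
Since $\varepsilon$ is arbitrary, (14) follows from (16).

**C.** Fix an integer $L$. Put $A_0:=S$ and $A_{i+1}:=A_i^*$. Stop at $A_L$, or earlier if a one-point set is reached. The sets of long colours of $A_0,A_1,\dots$ are pairwise disjoint. So by (5),
$$
\sum_{i\ge1}|A_i|\le kF_{d-1}(k)\le Ck^d .
$$
Hence the last set has at most $1+Ck^d/L$ points. Adding the inequalities (14) for the sets $A_i$, we get
$$
|S|\le\frac\beta{1+c_0}\,g(S)\,k^{d-2}+1+\frac{Ck^d}{L}+L\cdot o(k^d).
$$
Since $L$ is arbitrary, $\beta/(1+c_0)$ is admissible. ∎

**7. Grids cannot be extended.**

**Lemma 6.** *Let a configuration $S$ contain a grid $Y$ of type $(k_1,\dots,k_d)$, with all $k_i\ge2$. If every colour of $S$ occurs in $Y$, then $S=Y$.*

*Proof.* We use induction on $d$. For $d=0$ there are no colours, so $|S|=1$.

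Let $d\ge1$. Since $S$ and $Y$ have the same colours, they have the same long colours. After a similarity we may assume that $\pi(Y)=\{0,v,\dots,k_1v\}$ with $|v|=1$, and that all distances in $\pi(S)$ belong to $\{1,\dots,k_1\}$.

Suppose that $z\in\pi(S)$ is off the line $\mathbb Rv$. Its distances from $0,v,2v$ are integers, and consecutive ones differ by less than $1$. So they are all equal, which is impossible for three collinear points. A point of $\pi(S)$ on the line is an integer multiple of $v$ within distance $k_1$ of both $0$ and $k_1v$. Hence $\pi(S)=\pi(Y)$.

Thus each cluster of $S$ contains a cluster of $Y$, and the latter uses all the short colours. By induction the two clusters are equal. ∎

**8. Proof of the Proposition and of Theorem 1.** We use induction on $d$. Let $S$ have rank at most $d$, at most $k$ colours, and at least $Q(k,d)$ points. Recall that $s+1$ collinear points with at most $s$ distances are equally spaced.

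For $d=1$ the skeleton is collinear, and (6) gives $|S|\le\kappa+1\le k+1$. So $|S|=k+1$ and $\kappa=k$. There are no short colours, the clusters are single points, and $S$ is a grid of type $(k)$.

Let $d\ge2$ and let $k$ be large. We have
$$
(\kappa+1)\,F_{d-1}(k-\kappa)\le Q(k,d)\qquad(0\le\kappa\le k).\tag{17}
$$
For $k-\kappa\ge k_0(d-1)$ this follows from the induction hypothesis. Otherwise the left side is $O(k)$, and the inequality is strict.

Consider for the moment any configuration $A$ of rank at most $d$, with at most $k$ colours and a non-collinear skeleton. Let $A_p$ be its largest cluster and $A_q$ the second largest. Take a point $z$ of the skeleton off the line $pq$. The triangle $pqz$ does not have right angles at both $p$ and $q$. By Lemma 1(c) and (3), one of $A_p,A_q$ therefore belongs to $\mathcal C_2(d,k)$. So $|A_q|=o(k^d)$ by Lemma 5. Now Lemma 3 gives
$$
|A|\le|A_p|+o(k^d).\tag{18}
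$$
Combining (5), (6), (17) and (18), we obtain
$$
F_d(k)\le Q(k,d)+o(k^d)=(k/d)^d+o(k^d).\tag{19}
$$

Suppose that the skeleton of $S$ is not collinear. By (18), its largest cluster $S_p$ has at least $(k/d)^d-o(k^d)$ points. By (5) and Lemma 2, $|S_p|\le C\kappa k^{d-1}$. Hence $\kappa\ge ck$, where $0<c<1$. So $S_p$ has at most $(1-c)k$ colours, and (19) gives
$$
|S_p|\le(1-c)^d(k/d)^d+o(k^d).
$$
For large $k$ this is a contradiction.

Thus the skeleton lies on a line, with direction $v$, say. By (6) and (17), $|S|=Q(k,d)$, and equality holds in both. In particular, $k-\kappa\ge k_0(d-1)$.

Partition each cluster into $v$-slices. By Lemma 1(d) there are at most $\kappa+1$ slices in total. Each has rank at most $d-1$ and at most $k-\kappa$ colours. So there are exactly $\kappa+1$ slices, each with $Q(k-\kappa,d-1)$ points.

By induction, each slice is a grid of balanced type with $k-\kappa\ge2(d-1)$ colours. These must be all the short colours of $S$. The slices have the same type, since the type lists the numbers of colours of the successive orders of magnitude. By Lemma 6, each cluster consists of a single slice.

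So the skeleton has $\kappa+1$ points and at most $\kappa$ distances, and is equally spaced. Hence $S$ is a grid. Its type is balanced because $|S|=Q(k,d)$. This proves the Proposition, and Theorem 1 follows by (1) and (2). ∎

**9. From graphs to configurations.** From now on $d$ and $k\ge k_0(d)$ are fixed, and $r:=Q(k,d)\ge3$. As in [EMP2] and [FK], we obtain flatness from the fact that a vertex of a clique has many possible replacements. Give each edge of $G$ the least colour $\ell$ such that its distance lies in $[t_\ell,t_\ell+w]$.

Let $L\ge1$. An ordered clique $(z_1,\dots,z_s)$ of $G$, with $2\le s\le r+1$, is *$L$-good at $i$* if there is a point $z'$ such that for all $l\ne i$
$$
Lw\le|z'-z_i|\le|z_l-z_i|/L,\qquad\big||z_l-z'|-|z_l-z_i|\big|\le w.\tag{20}
$$

**Lemma 7.** *Fix all entries of an ordered clique except the $i$-th. Then at most $C_Lw^{d+1}$ choices of $z_i$ give a clique that is not $L$-good at $i$. Here $C_L$ depends only on $d,k,L$.*

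*Proof.* Fix also the colours of the edges $z_iz_l$, in one of at most $k^r$ ways. Let $t$ be the least left endpoint of the corresponding intervals. Then $|z_l-z_i|\ge t$ for all $l\neq i$, and $z_i$ lies in a fixed ball of radius $t+w$.

A ball of radius $R$ contains at most $(2R+1)^{d+1}$ points of $P$. This settles the case $t\le w$. If $t>w$, cover our ball by $O_{d,L}(1)$ sets of diameter at most $t/L$. If two choices of $z_i$ in the same set are at least $Lw$ apart, then each can serve as $z'$ for the other. So each set contains at most $(2Lw+1)^{d+1}$ choices that are not good. ∎

**Lemma 8.** *For $\nu=1,2,\dots$, let $Z^\nu$ be an ordered clique of order $r$ in a graph $G$ as above, where $P,t_\ell,w$ may depend on $\nu$. Suppose that $Z^\nu$ is $\nu$-good at every position except possibly the first. Then all distances in $Z^\nu$ are at least $\nu^2w$. After scaling by $1/(\nu w)$, a subsequence forms a grid of a balanced type $(k_1,\dots,k_d)$, in which all $k$ colours occur.*

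*Proof.* The bound on the distances follows from (20). After scaling, distances of the same colour differ by at most $1/\nu$. So a subsequence on which the colouring is constant gives a configuration $Z$.

Let $i\ge2$. We may assume that the direction of $z'-z_i$ converges. By (4) and (20), its limit is orthogonal to every $u(z_i,z_l)$. As we are in $\mathbb R^{d+1}$, this gives $\dim\Gamma_{z_i}(Z)\le d$.

Choose $i\ge2$ such that $\lim|z_i^\nu-z_1^\nu|/|z_l^\nu-z_1^\nu|\le1$ for all $l\ge2$. For $l\neq1,i$, divide the identity $z_l^\nu-z_1^\nu=(z_l^\nu-z_i^\nu)+(z_i^\nu-z_1^\nu)$ by $|z_l^\nu-z_1^\nu|$. In the limit, $u(z_1,z_l)$ is a combination of $u(z_i,z_l)$ and $u(z_i,z_1)$ with finite coefficients. Hence $\Gamma_{z_1}(Z)\subset\Gamma_{z_i}(Z)$.

Thus $Z$ has rank at most $d$, and the Proposition applies. ∎

**10. Proof of the upper bound in Theorem 2.** Suppose that it fails. Then there are examples with more than $T(n,r)$ edges in which $n$ and $n/w^{d+1}$ are arbitrarily large.

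By (II), some edge $xx'$ lies in more than $n^{r-1}/r^{r+5}$ ordered cliques $(x,x',y_1,\dots,y_{r-1})$. By Lemma 7, at most $rC_\nu w^{d+1}n^{r-2}$ of them fail to be $\nu$-good at the position of some $y_i$. So for every $\nu$ some example contains such a clique that is $\nu$-good at all these positions.

By Lemma 8, a subsequence of the cliques $(x,y_1,\dots,y_{r-1})$, scaled by $1/(\nu w)$, forms a grid of balanced type using all $k$ colours. In particular, the colour of $xx'$ occurs in this grid, so $|x-x'|\ge(\nu^2-1)w$. By (20), also $|x'-y_i|\ge\nu^2w$ for all $i$.

Hence, along a further subsequence, adding $x'$ gives a larger configuration with the same colours. Since $k\ge2d$, this contradicts Lemma 6. ∎

**11. Proof of Theorem 3.** Fix $\nu$, and suppose that $G$ has more than $T(n,r-1)+Kw^{d+1}n$ edges, where $K$ is large in terms of $d,k,\nu$. Then $n>K$, so (II) applies with $s=r-1$.

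Apply (II) repeatedly, each time deleting the edge found. We get at least $Kw^{d+1}n$ edges, each lying in at least $c_rn^{r-2}$ cliques of order $r$. Some vertex $x$ is incident with $m\ge Kw^{d+1}$ of these edges.

There are at least $c_rmn^{r-2}$ ordered cliques $(x,x',y_1,\dots,y_{r-2})$ in which $xx'$ is one of these $m$ edges. By Lemma 7, at most $rC_\nu w^{d+1}n^{r-2}$ of them fail to be $\nu$-good at some position other than the first. For $K>rC_\nu/c_r$ we therefore find a clique as in Lemma 8.

If Theorem 3 were false, we would have such a clique for every $\nu$, with $t_1,\dots,t_k$ violating the conclusion. By Lemma 8, a subsequence forms a grid of a balanced type $(k_1,\dots,k_d)$ using all $k$ colours.

By the definition of a grid, the colours can be labelled $(i,j)$, $1\le j\le k_i$, as follows. The ratio of distances of colours $(i,j)$ and $(i,1)$ tends to $j$, and that of colours $(i+1,1)$ and $(i,1)$ tends to $0$. Each $t_\ell$ differs from the distances of colour $\ell$ by at most $w$, while these distances are at least $\nu^2w$. So the conclusion holds for large $\nu$ in the subsequence, a contradiction. ∎

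**12. Sharpness in Theorem 2.** We recall the construction of [EMP2]. Let $(k_1,\dots,k_d)$ be balanced with sum $k$. Choose $\lambda_d,\dots,\lambda_1$ in turn so that $\lambda_i\ge n^2+\sum_{l>i}k_l^2\lambda_l^2$. Take the $r$ points
$$
(j_1\lambda_1,\dots,j_d\lambda_d),\qquad j_i\in\{0,\dots,k_i\}.
$$
Over each of them place $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ points of $\mathbb R^{d+1}$, with last coordinates $1,2,\dots$, so that there are $n$ points in all. This set is separated.

Consider two points in different columns. Let $i$ be the first coordinate in which they differ, and let the difference be $j\lambda_i$ with $j\ge1$. By Pythagoras' theorem their distance lies in $[j\lambda_i,j\lambda_i+1]$. Thus $T(n,r)$ pairs have their distance in these $k$ unit intervals. ∎
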